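# A $T^{4/7}$ specific heat without tunneling modes: a proof for an elastic solid with overlapping voids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using variational estimates we determine the low-frequency spectrum of an infinite three-dimensional harmonic solid with randomly placed, possibly overlapping spherical voids. The radii may have any distribution bounded away from zero and infinity. At every nonzero concentration below the percolation threshold of the voids, the number of modes per unit volume with frequency in $(0,\omega]$ is bounded above and below by constant multiples of $\omega^{4/7}$. The specific heat is therefore of exact order $T^{4/7}$ as $T\to0$, which exceeds both the Debye term and a linear term. Twisting motions of small grains that hang from narrow necks suffice to produce this law. The lower bounds hold at all concentrations, and also for atomic networks down to an explicit cutoff.

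## I. Introduction

The aim of this work is to find out whether voids can change the low-temperature law of the specific heat $C(T)$ of a macroscopic harmonic solid, and to identify the new law. Nakhmanson and Drabold [1] found that one void in a 4096 atom model of amorphous silicon creates localized low-energy modes and a peak in $C(T)/T^3$ below 3 K. They proposed this as a harmonic alternative to tunneling states [2], and predicted that voids of many sizes would alter the Debye tail of the spectrum. A finite cell cannot settle this prediction, because its nonzero frequencies are bounded away from zero. Later work on quasilocalized modes in glasses [3] gives an excess density of states proportional to $\omega^4$, which leaves the leading $T^3$ law intact.

We prove that randomly placed voids do destroy the Debye law, at arbitrarily low concentration, and that $C(T)$ is then of order $T^{4/7}$. One ingredient is due to Halperin, Feng and Sen [4], who studied transport near the percolation threshold of the same "Swiss cheese" geometry. They observed that a neck of width $t$ between three voids has angular stiffness of order $t^{7/2}$, and that $t$ has a finite probability density at zero. This suggests that a grain held by one neck has $\omega^2\sim t^{7/2}$, so that the density of such modes below $\omega$ is of order $\omega^{4/7}$. Most of our effort goes into proving that no other arrangement of walls, cusps and necks, in clusters of any size, contributes more.

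Section II defines the model, cuts the solid into pieces that move almost rigidly, and establishes the thermodynamic limit. Section III gives the bounds on the spectrum and on the specific heat and compares them with earlier results. Section IV summarizes the findings and their limits.

## II. Model construction and analytical procedures

We start from a homogeneous linear elastic medium with any positive definite elasticity tensor and remove closed balls $B(x_i,r_i)$. The centers form a Poisson process of intensity $n$. The radii are independent, with a common law $\mu$ on $[r_0,1]$, where $r_0>0$. Thus the largest allowed radius is the unit of length. We also set a sound velocity, $\hbar$ and $k_B$ equal to one.

Let $\Omega$ be the remaining solid, and let $n_c$ be the critical intensity for the voids to form an unbounded cluster. For equal radii $n_c$ corresponds numerically to a void fraction near 29% [5]. We write $X\lesssim Y$ if $X\le KY$ with $K$ depending only on $n$, $\mu$, $r_0$ and the material. The letters $K$ and $\kappa$ denote positive constants of this kind.

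For a displacement $u$ with strain $e(u)=(\nabla u+\nabla u^T)/2$, put
$$\mathcal E(G)=\int_{\Omega\cap G}|e(u)|^2,\qquad \mathcal E=\mathcal E(\mathbb R^3).$$
A sample is a box $\Lambda$ with integer corners. Its admissible displacements are the $u\in L^2(\Omega)$ with $\mathcal E<\infty$ that vanish outside $\Lambda$. The void surfaces are thus free and the outer boundary is clamped. By the min-max principle, the squared eigenfrequencies $\omega_j^2$ agree up to constant factors with the eigenvalues of $\mathcal E/\int|u|^2$. We use this quotient in all estimates.

Let $\nu_\Lambda(\omega)$ count the eigenfrequencies in $[0,\omega]$. The zero modes are rigid motions of detached fragments, and we discard them. With $\Lambda=[0,L]^3$, the integrated density of states and the specific heat per unit volume are
$$N(\omega)=\lim_{L\to\infty}\frac{\nu_\Lambda(\omega)-\nu_\Lambda(0)}{L^3},\qquad C(T)=\lim_{L\to\infty}\frac1{L^3}\sum_{\omega_j>0}h(\omega_j/T),\tag{1}$$
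where $h(x)=x^2e^x/(e^x-1)^2$.

We describe the geometry by the power function [6]
$$f(x)=\min_iP_i(x),\qquad P_i(x)=|x-x_i|^2-r_i^2,$$
for which $\Omega=\{f>0\}$. For every $y$, the function $f(x)-|x-y|^2$ is a minimum of affine functions of $x$ and hence concave. It follows that, for $0\le s\le1$,
$$f((1-s)x+sy)\ge(1-s)f(x)+sf(y)-s(1-s)|x-y|^2.\tag{2}$$
Moreover, for $0<F\le1$,
$$f(y)\ge F\quad\Longrightarrow\quad f\ge F/2\ \text{ on }B(y,F/6),\tag{3}$$
because $(\sqrt{r_i^2+F}-F/6)^2-r_i^2\ge F/2$.

A rigid motion is a field $R(x)=\alpha+\theta\times x$. We use the classical Korn–Poincaré inequality [7] in this form: on a domain of diameter at most 12 that is star-shaped with respect to a unit ball, $\min_R\int|u-R|^2\le K\int|e(u)|^2$ with an absolute constant.

**Lemma 1.** *Let $M\ge64$ and $\ell\le1/M$. Suppose a closed ball $B$ of radius $\ell$ contains a point $y$ with $f(y)\ge M\ell^2$. Then $D=\Omega\cap B$ is connected and contains a ball of radius $\ell^2$ on which $f\ge M\ell^2/2$. Also, uniformly in $M$,*
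$$\min_R\int_D|u-R|^2\lesssim M^{-2}\,\mathcal E(D).\tag{4}$$

*Proof.* Put $F=M\ell^2$ and $g(x)=f(x)-|x-y|^2$. The set $H=\{x\in B:g(x)\ge F/4\}$ is convex. Since $F/4\ge(2\ell)^2$, Eq. (2) shows that $D$ is star-shaped with respect to every point of $H$. For $x\in D$ we have $g(x)>-F/16$, so $(x+y)/2\in H$ by concavity. Hence $D\subset2H-y$. By (3), $H$ contains $B\cap B(y,F/6)$. This set contains a ball of radius $F/12\ge\ell^2$, on which $f\ge F/2$.

John's ellipsoid theorem gives a point $c$ and a positive symmetric matrix $A$ with
$$c+AB(0,1)\subset H\subset c+3AB(0,1).$$
Here $\|A\|\le\ell$ and $\|A^{-1}\|\le36/F$. The substitution $\tilde u(\xi)=Au(c+A\xi)$ preserves the class of rigid motions and gives $e(\tilde u)=Ae(u)A$. It turns $D$ into a set of diameter at most 12 that is star-shaped with respect to the unit ball. The Korn–Poincaré inequality now gives (4), with a factor of order $\|A^{-1}\|^2\|A\|^4\lesssim M^{-2}$. ∎

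To cover the solid by such sets, put $\ell_M=r_0/(4M)$. For $w\in\Omega$, let $\ell(w)$ be the smallest $\ell\in(0,\ell_M]$ with $\max_{B(w,\ell)}f\le M\ell^2$, or $\ell_M$ if there is none. By continuity,
$$\max_{B(w,\ell(w))}f\ge M\ell(w)^2,\quad\text{with equality if }\ell(w)<\ell_M.\tag{5}$$
Besicovitch's covering theorem [8] selects from these balls a countable cover $B_j=B(w_j,\ell_j)$ of $\Omega$ whose overlap is bounded by an absolute constant. We call the sets $D_j=\Omega\cap B_j$ *pieces*. Lemma 1 applies to each of them.

Small pieces occur only near geometrical coincidences. Let $\sigma$ be a set of at most four voids with affinely independent centers. There is a unique point $c_\sigma$ in the affine hull of the centers at which all $P_i$, $i\in\sigma$, take a common value $p_\sigma$. If these $P_i$ agree at $y$, then $c_\sigma$ is the orthogonal projection of $y$ onto the hull, and their value at $y$ is $p_\sigma+|y-c_\sigma|^2$.

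**Lemma 2.** *If $\ell=\ell(w)<\ell_M$, there is a set $\sigma$ with $|c_\sigma-w|\le M\ell$ and $|p_\sigma|\le M^2\ell^2$.*

*Proof.* Write $g(x)=f(x)-|x-w|^2=\min_iq_i(x)$, where
$$q_i(x)=P_i(w)+2(w-x_i)\cdot(x-w).$$
Let $y$ maximize $g$ on $B(w,\ell)$. By the optimality condition for concave functions, some convex combination $q$ of the $q_i$ active at $y$ also attains its maximum on the ball at $y$. Let $\bar x$ be the same combination of the centers. Then
$$M\ell^2\ge g(y)=q(w)+2\ell|w-\bar x|,\qquad q(w)\ge f(w)>0,$$
so $|w-\bar x|\le M\ell/2$.

By Carathéodory's theorem, $\bar x$ lies in the convex hull of an affinely independent set $\sigma$ of active centers. Therefore $|y-c_\sigma|\le|y-\bar x|\le(M/2+1)\ell$. Finally, $p_\sigma=f(y)-|y-c_\sigma|^2$ and $0<f(y)\le M\ell^2$. Both claims follow. ∎

Let $\mathcal N(G,t)$ count the sets $\sigma$ with $c_\sigma\in G$ and $|p_\sigma|\le t$.

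**Lemma 3.** *For a ball or box $G$, a number $t\le r_0^2/16$ and any event $\mathcal A$,*
$$\mathbb E[\mathcal N(G,t)\mathbf 1_{\mathcal A}]\lesssim|G|\,t\,\sup_\sigma\mathbb P(\mathcal A\text{ occurs after the voids }\sigma\text{ are added}).\tag{6}$$

*Proof.* A single void has $p_\sigma=-r_i^2$ and does not contribute. For $k=2,3,4$ voids of given radii, use coordinates of Blaschke–Petkantschin type [9]:
$$x_i=c_\sigma+\sqrt{r_i^2+p_\sigma}\;v_i.\tag{7}$$
Here the $v_i$ are unit vectors in a common $(k-1)$-dimensional subspace. The subspace and the vectors range over a compact manifold of dimension $(k-1)(4-k)+k(k-2)=3k-4$. The map (7) is Lipschitz, uniformly in the radii. The configurations being counted thus have Lebesgue measure $\lesssim|G|t$ in $\mathbb R^{3k}$.

The Mecke formula [9] writes the expected sum over $\sigma$ as an integral over $\sigma$, with these voids added to the process. This gives (6). ∎

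Almost surely no $p_\sigma$ vanishes, so the cover is locally finite. Let $G^+$ be the unit neighborhood of $G$. Bounded overlap and Lemma 2 give
$$\#\{j:w_j\in G,\ \ell_j\ge\ell\}\lesssim|G^+|\,\ell^{-3},\tag{8}$$
$$\#\{j:w_j\in G,\ \ell/2\le\ell_j<\ell\}\lesssim M^3\,\mathcal N(G^+,M^2\ell^2)\qquad(\ell\le\ell_M).\tag{9}$$
For (9), note that all the balls assigned to one $\sigma$ lie in $B(c_\sigma,2M\ell)$. We only ever average the right-hand sides, so the choice of cover is immaterial.

Summing (9) over $\ell=2^{-i}\ell_M$, and using (6) and (8), we find that the mean number of pieces meeting $\Lambda$ is $\lesssim M^3|\Lambda|$. Require $u$ to be orthogonal to the six rigid motions on each of them. Then (4) gives $\int|u|^2\lesssim M^{-2}\mathcal E$. Taking $M=K(1+\omega)$ with $K$ large, we conclude that the spectrum is discrete and that
$$\mathbb E\,\nu_\Lambda(\omega)\lesssim(1+\omega)^3|\Lambda|.\tag{10}$$

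Displacements supported in disjoint boxes are orthogonal in both mass and energy. Hence $\nu_\Lambda(\omega)$ is superadditive in $\Lambda$ for every $\omega\ge0$. So is
$$\sum_{\omega_j\ge0}h(\omega_j/T)=\int_0^\infty\nu_\Lambda(xT)\,|h'(x)|\,dx,$$
since $h$ decreases from 1 to 0. The Akcoglu–Krengel theorem [10] states that a nonnegative ergodic superadditive function of boxes, with mean $O(|\Lambda|)$, has an almost sure limit per unit volume along cubes, equal to the limit of its means. Thus both limits in (1) exist and are nonrandom. By (10) and dominated convergence,
$$C(T)=\int_0^\infty N(xT)\,|h'(x)|\,dx.\tag{11}$$

## III. Discussion of results

### A. Vibrational properties and localization

**Theorem 1.** *For every $n>0$ and $0<\omega\le1$ we have $N(\omega)\gtrsim\omega^{4/7}$. If $n<n_c$, we also have $N(\omega)\lesssim\omega^{4/7}$.*

By monotonicity and (10), it suffices to treat small $\omega$. We begin with the lower bound, which exhibits the soft motions explicitly.

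*A grain on one neck.* Choose $r_*$ in the support of $\mu$, and use it as the unit of length in this construction. Put three unit voids at the vertices of an equilateral triangle of circumradius 1. Put a fourth on the axis of the triangle at height $6/5$. Let $\Delta$ be the tetrahedron spanned by the four centers.

Each side face of $\Delta$ has circumradius $61/65<1$, so it lies in the interior of the union of the voids. The same is true of every point of the base except its center. The axis points at heights $\pm1/10$ lie in the solid, one inside $\Delta$ and one outside. The segment between them misses the fourth void.

Now perturb the centers and radii slightly. Let $\sigma$ denote the three base voids and require
$$t/2\le p_\sigma\le t,$$
with $t$ small. The coordinates (7) are nonsingular near the reference configuration, so these perturbations have measure $\gtrsim t$.

Write $x=c_\sigma+\xi+\zeta\tau$, where $\tau$ is the unit normal to the base pointing into $\Delta$, and $\xi\perp\tau$. For $i\in\sigma$,
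$$P_i(x)=p_\sigma+\zeta^2+|\xi|^2-2\xi\cdot(x_i-c_\sigma).$$
If no other void is nearby, the axis segment $|\zeta|\le1/10$ lies in $\Omega$. It joins two balls $B_\pm\subset\Omega$ of fixed small radius, inside and outside $\Delta$ respectively.

By compactness, points of $\Omega\cap\Delta$ with small $\zeta$ have $|\xi|<1/4$. For small perturbations we also have $\max_{i\in\sigma}\xi\cdot(x_i-c_\sigma)\ge2|\xi|/5$, the reference value of the constant being $1/2$. The conditions $P_i>0$ therefore force
$$|\xi|\le2(p_\sigma+\zeta^2).\tag{12}$$

Define a twist of the grain by
$$u=\min(\zeta/\sqrt t,1)\;\tau\times\xi\quad\text{in }\Omega\cap\Delta,\qquad u=0\quad\text{elsewhere}.\tag{13}$$
This field is locally Lipschitz in $\Omega$, because it vanishes on the base and the side faces are buried in the voids. Its strain vanishes outside $0<\zeta<\sqrt t$. In that zone $|\xi|\le4t$ by (12), so $|e(u)|^2=|\xi|^2/(2t)\le8t$. The zone has volume at most $16\pi t^{5/2}$. Hence
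$$\mathcal E\lesssim t^{7/2}.\tag{14}$$
On the other hand, $u$ is a unit rotation on $B_+$ and vanishes on $B_-$. Thus
$$\min_R\int_{B_+\cup B_-}|u-R|^2\gtrsim1.\tag{15}$$

*Proof of the lower bound.* Return to the original unit of length and pack $\Lambda$ with cubes of side 20. With probability $\gtrsim t$, a given cube contains exactly four centers, arranged as above near its middle. Let $u_1,\dots,u_m$ be the corresponding twists, so that $\mathbb Em\gtrsim tL^3$.

A zero mode $u_0$ is a single rigid motion on each pair $B_+\cup B_-$, since the pair lies in one component of $\Omega$. For $u=u_0+\sum_i\gamma_iu_i$, Eqs. (14) and (15) give
$$\mathcal E\lesssim t^{7/2}\sum_i\gamma_i^2,\qquad\int|u|^2\gtrsim\sum_i\gamma_i^2.$$
These fields form a space of dimension $\nu_\Lambda(0)+m$. With $t=\kappa\omega^{4/7}$, the min-max principle yields $\nu_\Lambda(\omega)-\nu_\Lambda(0)\ge m$. ∎

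For the upper bound we fix $M=64$ and treat the pieces as a network of rigid bodies. By Lemma 1, $D_j$ contains a ball $B(y_j,\ell_j^2)$ with $f(y_j)\ge32\ell_j^2$. Let $R_j$ be the best rigid approximation to $u$ in $L^2$ of this ball. We measure rigid motions by $|R|_y=|R(y)|+|\theta|$, so that $|R|_{y'}\le(1+|y-y'|)|R|_y$. Two pieces are *adjacent* if they intersect.

**Lemma 4.** *Each piece satisfies*
$$\int_{D_j}|u-R_j|^2\lesssim\ell_j^{-5}\,\mathcal E(D_j).\tag{16}$$
*If $D_j$ and $D_k$ are adjacent and $\ell_j\le\ell_k$, then $\ell_k\le4\ell_j$ and*
$$|R_j-R_k|_{y_j}\lesssim\ell_j^{-7/2}\,\mathcal E(B(y_j,1))^{1/2}.\tag{17}$$

*Proof.* Let $R$ be the minimizer in (4). On $B(y_j,\ell_j^2)$, the field $R_j-R$ is the projection of $u-R$, so its squared norm is $\lesssim\mathcal E(D_j)$. Enlarging a ball by the factor $2/\ell_j$ multiplies the squared norm of an affine field by at most $(2/\ell_j)^5$. This proves (16).

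Suppose $\ell_j<\ell_k$, and take $y\in B_k$ with $f(y)\ge64\ell_k^2$. Then $|y-w_j|\le3\ell_k$. Apply (2) between $w_j$ and $y$ with $s=\ell_j/(3\ell_k)$. We obtain a point of $B_j$ where $f\ge55\ell_j\ell_k/3$. By (5) this value is at most $64\ell_j^2$, so $\ell_k\le4\ell_j$.

For (17) we use a chain of balls, as is customary for Korn inequalities in irregular domains [11]. Since $|y_j-y_k|\le4\ell_k$, Eq. (2) gives $f\ge16\ell_j^2$ on the segment $[y_j,y_k]$. Place $O(\ell_j^{-1})$ balls of radius $\ell_j^2$ along it, using the fewest equal steps of length at most $\ell_j^2$. The doubled balls have bounded overlap, and they lie in $\Omega$ by (3).

Apply the Korn–Poincaré inequality on a doubled ball $B'$. It shows that the best rigid approximations on two consecutive balls differ in $|\cdot|_{y_j}$ by $\lesssim\ell_j^{-3}\mathcal E(B')^{1/2}$. The final change of radius from $\ell_j^2$ to $\ell_k^2$ is bounded in the same way. Summation and the Cauchy–Schwarz inequality give (17). ∎

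*Clusters of voids.* Let $n<n_c$ and choose $\eta\in(0,1)$ with $(1+\eta)^3n<n_c$. Swell all radii by the factor $1+\eta$. By scaling, the swollen voids are still subcritical. For subcritical Poisson balls of bounded radii, the probability that a given unit cube meets a cluster of diameter at least $s$ is at most $Ke^{-\kappa s}$ [12].

The *hull* of a swollen cluster is the cluster together with the bounded components of its complement. Let $U$ be the complement of all hulls. For $z\in\mathbb Z^3$ and $Q_z=z+[0,1)^3$, define
$$S_z=5+\text{the largest diameter of a hull meeting }Q_z,$$
$$W_z=S_z+\text{the number of centers in }B(z,S_z+5),$$
with $S_z=5$ if no hull meets $Q_z$. Even after up to four voids are added at arbitrary positions,
$$\mathbb P(S_z\ge s)\lesssim e^{-\kappa s},\qquad\mathbb P(W_z\ge s)\lesssim e^{-\kappa s^{1/3}}.\tag{18}$$
Indeed, a hull of diameter in $[s,2s]$ that meets $Q_z$ lies in $B(z,2s+2)$. Removing the added voids from a chain across its cluster leaves a connected part of diameter at least $(s-16)/5$. A union bound over unit cubes and dyadic values of $s$ gives the first estimate. The second follows from the first and the Poisson tail in a ball of radius $\kappa s^{1/3}$.

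We need two topological facts. Below, $k\beta$ denotes the open cube concentric with a cube $\beta$ and $k$ times as large.

(a) *A path from $Q_z$ to the surface of $B(z,S_z)$ meets $U$.* The hulls are locally finite, and any two are nested or disjoint. A path avoiding $U$ therefore stays in one maximal hull. That hull meets $Q_z$ and has diameter at most $S_z-5$, which is too small.

(b) *Let $\beta$ have side $b$, and suppose $S_z\le b/10$ whenever $Q_z$ meets $7\beta$. Then any two points of $U\cap3\beta$ are joined within $5\beta$ by a path avoiding the swollen voids.* First, no single cluster separates the points in $5\beta$. This is clear if the cluster misses the segment between them. Otherwise the cluster lies in $4\beta$, and both points can be joined, avoiding it, to the connected surface of $4\beta$. Second, in an open cube, finitely many disjoint closed sets cannot separate two points unless one of them does. This is the Phragmén–Brouwer property, which follows from the Mayer–Vietoris sequence because the cube has trivial first homology.

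*Proof of the upper bound.* Let $\varepsilon$ be small. Tile space by blocks of side $b=\lceil\varepsilon^{-2/3}\rceil$ made of cubes $Q_z$. Call a block $\beta$ *regular* if $7\beta\subset\Lambda$ and the hypothesis of (b) holds. Let $Z$ be the set of $z$ for which $Q_z$ lies within distance 1 of $\Lambda$.

To *pin* a piece $D_j$ means to impose twelve linear conditions: $R_j=0$, and orthogonality of $u$ to the rigid motions in $L^2(D_j)$. We pin:

1. every piece with $w_j\in B(z,S_z+1)$ and $\ell_j\le\varepsilon W_z^2$ for some $z\in Z$;
2. every other piece with $w_j\in Q_z$, where $z\in Z$ and $Q_z$ lies in an irregular block;
3. for each regular block $\beta$, one piece containing a point of $U\cap3\beta$, if there is such a point.

In addition, in each component of $\Omega$ contained in $\Lambda$ we choose one *root* piece and impose $R_j=0$. Each such component carries six zero modes, so the roots cost at most $\nu_\Lambda(0)$ conditions.

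We first count the pinned pieces. Fix $z$ and consider the event $s\le W_z<2s$, with $s$ a power of two. By (9), the number of pieces of type 1 due to $z$ with $\ell_j<\ell_M$ is at most a constant times
$$\sum_{\ell=2^{-i}\ell_M\le8\varepsilon s^2}\mathcal N\big(B(z,2s+2),M^2\ell^2\big).$$
By (6) and (18), its expectation on this event is $\lesssim s^3(\varepsilon s^2)^2e^{-\kappa s^{1/3}}$. Pieces with $\ell_j=\ell_M$ occur only if $4\varepsilon s^2\ge\ell_M$, and by (8) they obey the same bound. Summing over $s$ gives $O(\varepsilon^2)$ per site.

Pieces of type 2 have $\ell_j>\varepsilon$, so each $Q_z$ contains the centers of $O(\varepsilon^{-3})$ of them. A block with $7\beta\subset\Lambda$ is irregular with probability $\lesssim b^3e^{-\kappa b}\lesssim\varepsilon^5$. The remaining blocks account for $O(bL^2)$ sites of $Z$. Pieces of type 3 number at most $L^3/b^3\le\varepsilon^2L^3$. Altogether, at fixed $\varepsilon$, the number of pinned pieces is bounded by a random variable $Y$ with
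$$\mathbb EY\le K\varepsilon^2L^3+O(L^2).\tag{19}$$

We next show that our conditions imply
$$\int_\Omega|u|^2\lesssim\varepsilon^{-7}\mathcal E.\tag{20}$$
On a pinned piece, (4) gives $\int_{D_j}|u|^2\lesssim\mathcal E(D_j)$. Consider an unpinned piece $D_j$ that meets $\Lambda$. Its center lies in some $Q_z$ in a regular block $\beta$, and $\ell_j>\varepsilon W_z^2$.

If the component containing $D_j$ lies in $B(z,S_z)$, it is contained in $\Lambda$, and a chain of adjacent pieces joins $D_j$ to its root. Otherwise, by (a), a chain joins $D_j$ to a piece containing a point of $U\cap3\beta$. In either case we can take all the centers in $B(z,S_z+1)$. Remove repetitions, and stop the chain at the first pinned piece if there is one. Call the last piece $D_k$.

By rule 1 and Lemma 4, all radii in the chain exceed $\varepsilon W_z^2/4$. By (8) and (9), the chain has $O(W_z^4)$ pieces at each dyadic scale, because every relevant $\sigma$ consists of at most four centers in $B(z,S_z+5)$. Moving the point of evaluation to $y_j$ costs a factor $O(W_z)$. Summing (17) along the chain gives
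$$|R_j-R_k|_{y_j}^2\lesssim\big[W_z^5(\varepsilon W_z^2)^{-7/2}\big]^2\,\mathcal E(B(z,S_z+3))=\varepsilon^{-7}W_z^{-4}\,\mathcal E(B(z,S_z+3)).\tag{21}$$

Either $R_k=0$, or $D_k$ contains a point of $U\cap3\beta$. In the second case, (b) gives a chain without repetitions from $D_k$ to the piece chosen in rule 3. Each of its pieces contains a point outside the swollen voids, where $f\ge2\eta r_0^2$. By (5) their radii are $\gtrsim1$, so there are $O(b^3)$ of them. Equation (17) and the Cauchy–Schwarz inequality, with a lever arm $O(b)$, give
$$|R_k|_{y_j}^2\lesssim b^5\,\mathcal E(7\beta).\tag{22}$$

Combining (16), (21) and (22), we obtain
$$\int_{D_j}|u|^2\lesssim\varepsilon^{-5}\mathcal E(D_j)+\ell_j^3\big[\varepsilon^{-7}W_z^{-4}\mathcal E(B(z,S_z+3))+b^5\mathcal E(7\beta)\big].$$
We sum this over $j$. Bounded overlap gives $\sum_{w_j\in Q_z}\ell_j^3\lesssim1$. For every point $x$,
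$$\sum_{z:\,|x-z|\le S_z+3}W_z^{-4}\lesssim\sum_z(1+|x-z|)^{-4}\lesssim1.$$
The block terms add up to $O(b^8)\,\mathcal E$, and $b^8\lesssim\varepsilon^{-16/3}$. This proves (20).

Finally, choose $\varepsilon=K\omega^{2/7}$ with $K$ large. By (20) and the min-max principle, $\nu_\Lambda(\omega)\le\nu_\Lambda(0)+12Y$. Equation (19) then gives $N(\omega)\lesssim\varepsilon^2\lesssim\omega^{4/7}$. ∎

Theorem 1 contrasts with the rigorous results for related scalar problems. The Neumann Laplacian on supercritical bond percolation has the ordinary acoustic exponent [13], and Kirsch and Najar [14] proved a lower bound of acoustic order for holes placed on a lattice. Those geometries have no arbitrarily narrow necks. Heida [15] treated the irregular geometry of Poisson balls for the purpose of homogenization, through extension operators. Anomalous spectra caused by a prescribed singular distribution of springs are classical in one dimension [16]. Here the material is uniform, and the singular distribution comes from the positions of the voids.

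Each twist (13) is supported in a single grain. We do not claim that the exact eigenmodes are localized, since they may mix with sound waves. The mode count holds in either case.

### B. Specific heat

**Theorem 2.** *For every $n>0$ and $0<T\le1$ we have $C(T)\gtrsim T^{4/7}$. If $n<n_c$, there are constants $0<\kappa\le K<\infty$ such that*
$$\kappa T^{4/7}\le C(T)\le KT^{4/7}\qquad(0<T\le1).\tag{23}$$

*Proof.* By (11) and monotonicity, $C(T)\ge h(1)N(T)$, which gives the lower bound. For $n<n_c$, Theorem 1 and (10) give $N(\omega)\lesssim\omega^{4/7}+\omega^3$ at all frequencies. Insert this in (11) and use the exponential decay of $h'$. ∎

The ratio $C(T)/T^3$, which has a finite peak in the simulation [1], thus diverges as $T^{-17/7}$ in our model. The exponent does not depend on the concentration, the elastic constants or the distribution of radii.

A spread of sizes is neither necessary nor sufficient for this behavior. It is not necessary, because Theorem 2 includes equal radii. To see that it is not sufficient, suppose the voids are kept a fixed distance apart. The standard extension lemma [7] continues $u$ linearly into the voids with a bounded increase of $\mathcal E$. Korn's first inequality and comparison with the Dirichlet Laplacian then give $N(\omega)\lesssim\omega^3$ and $C(T)\lesssim T^3$. Within continuum elasticity, the change of law therefore depends on letting the voids come together.

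The lower bound also survives in atomic models, down to the scale at which a neck is a few atoms wide. Take a uniformly discrete, relatively dense set of atoms with spacing of order $a$ and masses of order $a^3$. Remove the atoms inside the voids. Assume the following, with a constant $K_0$ independent of $a$.

- The harmonic energy is a sum of nonnegative quadratic terms, one per atom, each involving the atoms within distance $K_0a$.
- Each term is at most $K_0a\min_R\sum|u-R|^2$, the sum running over those atoms.
- A displacement of zero energy is a single rigid motion on any connected region at distance at least $K_0a$ from the voids.

These conditions describe an unstressed, locally rigid network.

**Corollary.** *For such networks and $L\ge20$, with constants independent of $a$ and $L$,*
$$L^{-3}\,\mathbb E[\nu_\Lambda(\omega)-\nu_\Lambda(0)]\gtrsim\omega^{4/7}\qquad\text{for }Ka^{7/4}\le\omega\le\kappa.$$
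*The mean specific heat is $\gtrsim T^{4/7}$ in the same range of $T$.*

*Proof.* In this range $t$, which is of order $\omega^{4/7}$, exceeds a large multiple of $a$. Evaluate (13) at the atoms. No interacting group straddles a side face, because these faces lie at a fixed depth inside the voids. The field therefore fails to be rigid on only $O(t^{5/2}a^{-3})$ groups, all in the neck. On each of them it differs from a rigid motion by $O(a\sqrt t)$, at an energy cost $O(a^3t)$. This gives (14).

By (3), the neck contains a tube of radius $\gtrsim t$ around its axis. Zero modes are thus rigid on $B_+\cup B_-$, and (15) holds with a sum over atoms. The rest of the lower-bound proof is unchanged. ∎

In physical units, for sound velocity $v$ and void radius $r$, the window runs from about $T_0(a/r)^{7/4}$ to $T_0=\hbar v/(k_Br)$, up to constants that we have not evaluated. For $r=10$ nm, $a=0.25$ nm and $v=5$ km/s, these scales are 6 mK and 4 K. The voids of Ref. [1], 5 to 15 Å in diameter, are too small to open such a window.

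Measurements on amorphous silicon find a linear term that grows with the content of nanovoids, and attribute it to tunneling [17]. A linear term has also been derived from an assumed diffusive damping of vibrations [18]. Equation (23) does not explain the measured linear term. It is a separate contribution of undamped harmonic motion, and its exponent offers a way to distinguish it from tunneling in materials with larger, overlapping pores.

## IV. Conclusions

We have proved that a harmonic elastic solid with Poisson distributed spherical voids violates Debye's law in the thermodynamic limit at every nonzero void concentration. Throughout the range in which the voids do not percolate, $N(\omega)$ and $C(T)$ are of exact order $\omega^{4/7}$ and $T^{4/7}$. Twisting grains on single necks attain this order, and no other configuration of voids exceeds it. The proposal of Nakhmanson and Drabold, that voids alone can make the specific heat anomalous, thereby becomes a theorem with a sharp exponent for this model.

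We have not determined the amplitude in (23). For percolating voids and for atomic networks we have proved only the lower bounds.

## References

1. S. M. Nakhmanson and D. A. Drabold, Phys. Rev. B **61**, 5376 (2000); arXiv:cond-mat/9911246.
2. P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).
3. V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003); E. Lerner, G. Düring, and E. Bouchbinder, Phys. Rev. Lett. **117**, 035501 (2016); H. Mizuno, H. Shiba, and A. Ikeda, Proc. Natl. Acad. Sci. USA **114**, E9767 (2017).
4. B. I. Halperin, S. Feng, and P. N. Sen, Phys. Rev. Lett. **54**, 2391 (1985); S. Feng, B. I. Halperin, and P. N. Sen, Phys. Rev. B **35**, 197 (1987).
5. C. D. Lorenz and R. M. Ziff, J. Chem. Phys. **114**, 3659 (2001).
6. H. Edelsbrunner, Discrete Comput. Geom. **13**, 415 (1995).
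7. V. A. Kondrat'ev and O. A. Oleinik, Russ. Math. Surv. **43**(5), 65 (1988); O. A. Oleinik, A. S. Shamaev, and G. A. Yosifian, *Mathematical Problems in Elasticity and Homogenization* (North-Holland, 1992), Chap. I.
8. L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Sec. 1.5.
9. R. Schneider and W. Weil, *Stochastic and Integral Geometry* (Springer, 2008), Chaps. 3 and 7.
10. M. A. Akcoglu and U. Krengel, J. Reine Angew. Math. **323**, 53 (1981).
11. See, for example, G. Acosta and R. G. Durán, *Divergence Operator and Related Inequalities* (Springer, 2017).
12. R. Meester and R. Roy, *Continuum Percolation* (Cambridge University Press, 1996), Chap. 3; S. Ziesche, Ann. Inst. H. Poincaré Probab. Stat. **54**, 866 (2018).
13. P. Müller and P. Stollmann, J. Funct. Anal. **252**, 233 (2007).
14. W. Kirsch and H. Najar, arXiv:1002.2103.
15. M. Heida, arXiv:2105.10945.
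16. S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981).
17. D. R. Queen, X. Liu, J. Karel, T. H. Metcalf, and F. Hellman, Phys. Rev. Lett. **110**, 135901 (2013); M. Molina-Ruiz *et al.*, arXiv:2612.36565.
18. M. Baggioli and A. Zaccone, Phys. Rev. Research **1**, 012010(R) (2019).
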